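# A Soittola theorem for algebraic series, and the distributions of recursive probabilistic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which algebraic power series solve a polynomial system with nonnegative coefficients? Over the reals, this asks which distributions a recursive probabilistic program can generate. Over the integers, it asks which sequences count unambiguous context-free languages. We answer both questions outside one explicitly described tangential case. After the usual reduction to a single dominant singularity, a series that diverges there is realizable exactly when its ramification index is a power of two. For a series that converges there, we find a new obstruction on the second sheet of its Riemann surface. Outside the tangential case, this is the only further obstruction.

## 1. Introduction

Klinkenberg et al. [9] describe probabilistic programs by probability generating functions (PGFs) and ask which programs have rational ones. They identify finite-state loops with increment-only counters with phase-type distributions. Their random-walk example already has an irrational algebraic PGF, as is typical once recursion is allowed. We study which algebraic PGFs occur.

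Let $\Bbbk$ be $\mathbb Z$ or $\mathbb R$, and let $\Bbbk_+$ be its nonnegative part. A series is **$\Bbbk_+$-algebraic** if it is a component of the least solution, assumed to have finite coefficients, of a finite polynomial system $y=P(z,y)$ over $\Bbbk_+$. Write $\mathcal S$ for this class. Up to the constant term, the $\mathbb N$-algebraic series are the length generating functions of unambiguous context-free languages [4].

### Previous results

For rational series the problem was solved by Berstel and Soittola [3, 14]. A nonnegative rational series is $\Bbbk_+$-rational if and only if, for some $d$, each section $\sum_n f_{dn+j}z^n$ is a polynomial or has a unique pole of least modulus. O'Cinneide [12] gave the probabilistic version.

The algebraic analogue is raised in Bousquet-Mélou's ICM survey [4], and Icard [8] studies the corresponding distributions. The best previous result I know is a necessary condition of Banderier and Drmota [2], extending the Drmota–Lalley–Woods theorem.

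> **[BD]** Let $f\in\mathcal S$ have finite radius of convergence $\rho$. Near $\rho$ it is a Laurent series in $u=(1-z/\rho)^{1/2^k}$ for some $k\ge0$. If $f(\rho)<\infty$, one can take $k\geq1$ with the coefficient of $u$ nonzero.

I know of no previous general sufficient condition.

### The second arc

Let $f\in\Bbbk_+[[z]]$ be algebraic, with finite radius $\rho$ and $f(\rho)<\infty$. Let $X$ be the compact Riemann surface of $w=f(z)$. Its real points form disjoint circles. The *principal arc* $w=f(z)$, $0\le z\le\rho$, lies on one of them and ends at a point $O$.

Continue along this circle beyond $O$ to the first point $P_*$ at which $z=0$ or $w=\infty$. Call $\gamma=(O,P_*]$ the **second arc**. The function $z$ need not be monotone on $\gamma$. Our new condition is:

> **(S)** At every point of $\gamma\setminus\{P_*\}$ we have $0<z\le\rho$, and $w>f(z)$ if $z<\rho$.

Say that $f$ **grazes** if it satisfies (S) and $z=\rho$ at some point of $\gamma$. This requires a second ramified point, or a pole, above $z=\rho$. It cannot happen if $f$ is quadratic. Nor can it happen if $\rho$ is a simple root of the discriminant of the minimal polynomial and is not a root of its leading coefficient.

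### Results

**Theorem 1.** Let $f\in\Bbbk_+[[z]]$ be algebraic.

**(R)** Choose $d$ such that $\zeta^d>0$ for every nonzero branch point or pole $\zeta$ of $f$ for which $\zeta/|\zeta|$ is a root of unity. Then $f\in\mathcal S$ if and only if all its $d$-sections lie in $\mathcal S$. In that case each section is a polynomial or has a unique singularity on its circle of convergence.

Now suppose $\rho$ is the only singularity of $f$ on its circle of convergence, and let $e$ be the ramification index there.

**(A)** If $f(\rho)=\infty$, then $f\in\mathcal S$ if and only if $e\in\{1,2,4,8,\dots\}$.

**(B)** If $f(\rho)<\infty$ and $f\in\mathcal S$, then $e\in\{2,4,8,\dots\}$, the coefficient of $(1-z/\rho)^{1/e}$ is nonzero, and (S) holds. Conversely, these three conditions imply $f\in\mathcal S$, provided $f$ does not graze.

The new statements are the necessity of (S) and both sufficiency statements. Grazing series that satisfy the necessary conditions are not classified here.

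**Corollary 2.** Consider recursive probabilistic programs with finitely many variables of finite range, real branching probabilities, and one counter that starts at $0$, is only incremented, and is never read. A distribution on $\mathbb N$ is the final counter distribution of an almost surely terminating such program if and only if its PGF is $\mathbb R_+$-algebraic. Theorem 1 therefore characterizes these distributions outside the grazing case.

**Corollary 3.**

1. Let $\mathrm{Cat}_n$ be the Catalan numbers. The series
$$\sum_{n\ge1}(5\,\mathrm{Cat}_{n-1}-\mathrm{Cat}_n)z^n=4z+3z^2+5z^3+11z^4+28z^5+\cdots$$
has positive coefficients and a unique dominant singularity, of square-root type. It is not $\mathbb R_+$-algebraic.
2. The growth rates of infinite unambiguous context-free languages are exactly the real algebraic numbers $\ge1$. The study of this set was begun in [2].
3. Some unambiguous context-free language has exactly $\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}$ words of length $n$, for every $n$.

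To prove sufficiency, we construct a series $t\in\mathcal S$ that parametrizes both arcs, and show that every suitably increasing polynomial in $t$ is eventually in $\mathcal S$. We then write $f$ as a rational function of $t$ plus a member of $\mathcal S$. The last step adapts the superinvariant reasoning of [9].

## 2. Tools

Write $\mathcal S(x)$ for the class in a variable $x$, and put $\mathcal M(x)=\mathcal S(x)+\Bbbk[x]$. The default variable is $z$. We write $F[u,v]=(F(v)-F(u))/(v-u)$ and $F[u,u]=F'(u)$.

We use four standard facts.

* **Closure** [10]. The semiring $\mathcal S$ is closed under sections, deletion of initial terms, shifts, and substitution of members without constant term. Suppose a system $y=\Psi(y)$ has coefficients in $\mathcal S$, and those of its nonconstant monomials vanish at $z=0$. Then its unique power series solution lies in $\mathcal S$. A member of $\mathcal M$ with nonnegative coefficients lies in $\mathcal S$.
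* **Normal form** [10]. Every $f\in\mathcal S$ equals $f(0)+y_1$ for a system $y=zH(z,y)$ over $\Bbbk_+$.
* **Soittola's theorem** [3, 14]. A rational series over $\Bbbk$ with eventually nonnegative coefficients and a unique pole of least modulus lies in $\mathcal M$.
* **Pólya's theorem** [7]. If a form is positive on the standard simplex, multiplying it by a high power of the sum of its variables makes all its coefficients positive. By compactness, one power works for a compact continuous family of such forms.

Call a compact connected subset $\Omega$ of the open unit disc **admissible** if it is symmetric under conjugation, has connected complement, and contains $0$ in its interior. It has arbitrarily small admissible neighbourhoods. Its union with a compact subinterval of $(-1,1)$ that meets it is admissible.

Let $\mathcal A(\Omega)$ be the ring of conjugation-symmetric continuous functions on $\Omega$ that are holomorphic in the interior and have Taylor series in $\Bbbk[[x]]$ at $0$. In this ring, $a_n\to0$ means that **the supremum norm tends to zero and the order of vanishing at $0$ tends to infinity**. In particular $x^n\to0$.

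The following rounding argument is classical [5].

**Lemma 2.1.** Let $\Phi$ be symmetric, continuous on $\Omega$ and holomorphic inside, with its first $n$ Taylor coefficients in $\Bbbk$. Some polynomial over $\Bbbk$ has the same first $n$ coefficients and lies within $r^n/(1-r)$ of $\Phi$, where $r=\max_\Omega|x|$. In particular, $\Bbbk[x]$ is dense in $\mathcal A(\Omega)$.

*Proof.* Write $\Phi=\pi+x^n\Phi_1$ with $\pi\in\Bbbk[x]$. Approximate $\Phi_1$ by a real polynomial using Mergelyan's theorem, and round its coefficients to nearest integers. ∎

**Lemma 2.2.** Fix $\Omega$, $g\in\mathbb Q[x]$, and $\Delta\in\mathbb Z[x]$ with $\Delta(0)=1$. There are $\epsilon_n\to0$ with the following property. Suppose $\Phi$ is symmetric, its first $n$ Taylor coefficients are integers, and $(\Phi-g)/\Delta$ is holomorphic near $\Omega$. Then there are $P,Q\in\mathbb Z[x]$ with $Q(0)=1$ and
$$\|Q-1\|,\ \|P-Q\Phi\|\le\epsilon_n,\qquad P\equiv Q\Phi \pmod{x^n},\qquad P\equiv Qg\pmod\Delta .$$

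*Proof.* Put $m=1-\Delta$ and choose $N\ge1$ with $Ng\in\mathbb Z[x]$. Approximate $m^n/N$ by $A\in x^n\mathbb Z[x]$ using Lemma 2.1. Set $Q=1-m^n+NA$, so that $Q\equiv NA \pmod\Delta$.

The function $(Q\Phi-NAg)/\Delta$ is holomorphic near $\Omega$, and its first $n$ coefficients are integers. Approximate it by $B\in\mathbb Z[x]$ using Lemma 2.1, and set $P=NAg+\Delta B$. ∎

## 3. Necessity

Let $f=f(0)+y_1$ be in normal form, with finite radius $\rho$. Discard zero variables and variables on which $y_1$ does not depend. Then every $y_i$ has radius at least $\rho$, and is finite at $\rho$ if $f$ is.

Let $J=z\,\partial_yH$, evaluated on the solution. For $0<z<\rho$, differentiating the system gives $Jy'<y'$ with $y'>0$. Hence
$$J(z)\text{ has spectral radius less than }1\qquad(0<z<\rho).\tag{1}$$

### Proof of (R)

The argument is standard; compare [2]. Let $|\zeta|=\rho$, with $\zeta/\rho$ not a root of unity. We show that all variables are holomorphic at $\zeta$, by induction over the strongly connected components of the dependency graph. A component without a cycle is immediate.

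For any other component, let $J_0$ be its irreducible diagonal block of $J$. By (1), products of entries along cycles are less than $1$ on $(0,\rho)$. So the entries converge at $\rho$, and $J_0(\rho)$ has spectral radius at most $1$.

If $1$ were an eigenvalue of $J_0(\zeta)$, Wielandt's equality case of the Perron–Frobenius theorem would make each cycle product take the same value at $\zeta$ and $\rho$. These products have nonnegative coefficients and no constant term, so $\zeta/\rho$ would be a root of unity. Thus $I-J_0(\zeta)$ is invertible.

This settles linear components. In a nonlinear component, some variable occurs in $J_0$, so all its variables converge at $\rho$. The implicit function theorem then applies at $\zeta$.

Apply this to a $d$-section of $f$. Each of its dominant singularities has the form $\zeta^d$, with $\zeta$ a branch point or pole of $f$, and its argument is a rational multiple of $\pi$. By the choice of $d$, it is positive. The rest of (R) follows from closure. ∎

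### Necessity in (A) and (B)

The local conditions are [BD]. We prove (S). Second solutions of convex monotone equations are familiar in nonlinear analysis [1]; here we follow one along an algebraic curve.

Suppose $f(\rho)<\infty$. Let $\widetilde X$ be the Riemann surface of $\mathbb C(z,y)$ and $\pi:\widetilde X\to X$ the projection. Continue the principal real arc of $\widetilde X$ beyond $z=\rho$ for as long as $z$ and all $y_i$ remain finite and positive. Call this continuation $\Gamma$.

At $P\in\Gamma$, the vector $y(P)$ is a nonnegative fixed point of the system at $z=z(P)$. It bounds all iterates from zero. Hence $z\le\rho$ and $y(P)\ge y(z)$.

A strict inequality in any coordinate propagates to $y_1$ along the dependency graph. If equality holds in all coordinates and $z<\rho$, then (1) and the implicit function theorem put $P$ on the principal arc, which it is not. So $w(P)>f(z(P))$ whenever $z(P)<\rho$. In particular, $\pi(\Gamma)$ avoids the open principal arc of $X$.

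At the far end of $\Gamma$, either $z\to0$, or $z$ has a positive limit and some $y_i\to\infty$. In the second case all coordinates are bounded away from zero, so $y_1\to\infty$.

Thus $\pi(\Gamma)$ starts at $O$, avoids the open principal arc, and tends to a point with $z=0$ or $w=\infty$. It therefore covers $\gamma\setminus\{P_*\}$, which proves (S). ∎

## 4. Absorbing an algebraic series into a pole

**Lemma 4.1.** Let $G\in\Bbbk[[t]]$ be algebraic and holomorphic near an admissible $\Omega$. There are $s,d$ with the following property. For every neighbourhood $\mathcal U$ of $0$ in $\mathcal A(\Omega)$, there is $\delta\in\Bbbk[[t]]^s$ such that $\delta_1\in\mathcal U$, $G-\delta_1\in\Bbbk[t]$, and
$$\delta_i=\sum_{|\alpha|\le d}\psi_{i\alpha}\delta^\alpha,\qquad \psi_{i\alpha}\in\Bbbk[t]\cap\mathcal U.\tag{2}$$

*Proof.* Let $B$ be the integral closure of $\Bbbk[t]$ in the field generated over it by $G$. It is finite over $\Bbbk[t]$. Both $\Bbbk[[t]]$ and the ring of functions holomorphic near $\Omega$ are integrally closed, so both contain $B$.

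Choose generators $g=(G,g_2,\dots)$ of $B[G]$ over $\Bbbk[t]$, and a column $r$ of polynomials generating their relations. Let $J$ be the Jacobian of $r$ at $g$. It has full column rank wherever $B[G]$ is unramified over $\Bbbk[t]$. We check this at two kinds of points.

* At $a\in\Omega$, our branch is holomorphic. So $t-a$ is a local parameter on the normalized complex curve, and $G$ is regular there.
* Suppose $\Bbbk=\mathbb Z$ and $p$ is prime. Let $\mathfrak q$ be the kernel of evaluation at $0$, $B\to\mathbb F_p$. The ring $B_{\mathfrak q}$ is excellent and normal, so its completion is a domain [11, §32]. This completion has dimension two and surjects onto $\mathbb Z_p[[t]]$, so it equals $\mathbb Z_p[[t]]$. Hence $B_{\mathfrak q}$ is unramified. By faithful flatness, it contains $G$.

Thus $J$ has a symmetric holomorphic left inverse $\Lambda_2$ near $\Omega$. Also $J(0)$ has a left inverse over $\Bbbk$, so $J$ has one over $\Bbbk[[t]]$. Let $\Lambda_1$ be a long truncation of the latter. Then
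$$\Lambda_1+(I-\Lambda_1J)\Lambda_2$$
is a holomorphic left inverse with as many initial coefficients in $\Bbbk$ as we wish. By Lemma 2.1, we can fix a matrix $\Lambda$ over $\Bbbk[t]$ with $I-\Lambda J$ as close to $0$ in $\mathcal A(\Omega)$ as we wish.

Write $g=\tilde g+t^N\xi$, where $\tilde g$ is a polynomial approximation to $g$. Then
$$\xi=\xi-t^{-N}\Lambda\,r(\tilde g+t^N\xi).$$
The nonlinear coefficients on the right tend to $0$ as $N\to\infty$, uniformly for bounded $\tilde g$. Fix a large $N$ and let $\tilde g\to g$. The constant coefficients tend to $0$, and the linear part tends to $I-\Lambda J$. Finally, adjoin the variable $\delta_1=t^N\xi_1$. ∎

Call a rational series $V\in\Bbbk[[t]]$ **geometric at $t_*$** if $V(0)=1$, all its coefficients are positive, and in $|t|\le t_*$ it has a simple pole at $t_*$ and no other pole or zero. Then $V_n\asymp t_*^{-n}$, and $V\in\mathcal S(t)$ by Soittola's theorem.

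**Lemma 4.2.** Let $t\in\mathcal S$ with $t(0)=0$. Let $V$ be geometric at $t_*<t'$, and let $G,\Omega$ be as in Lemma 4.1. Assume:

> $(*)$ For every $\epsilon>0$ there is a neighbourhood $\mathcal U$ of $0$ in $\mathcal A(\Omega)$ such that, for any finitely many $\psi\in\Bbbk[t]\cap\mathcal U$, some $a\in t\Bbbk_+[t]$ satisfies $a(t')<\epsilon$ and $a\pm\psi\in\mathcal S(z)$ for all of them.

Then there are $G_1\in\Bbbk[t]$, arbitrarily close to $G$ uniformly on $\Omega\cap\{|t|\le t'\}$, with $(G-G_1)V\in\mathcal S(z)$.

*Proof.* Take (2) with coefficients vanishing at $0$, and take $a$ from $(*)$. Write each coefficient as $\psi=(a+\psi)-a$. Substitute $\delta=\delta^+-\delta^-$ and collect terms by sign. This gives a system whose solution $\delta^\pm$ lies in $\mathcal S$ and, by uniqueness, has difference $\delta$. The sum $\bar\delta=\delta^++\delta^-$ solves (2) with coefficients $\bar\psi=2a+\psi$. Both $\bar\psi$ and $3a-\bar\psi$ lie in $\mathcal S$.

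Put $x=3\sum_{1\le|\alpha|\le d}(4a)^{|\alpha|}$. For small $\epsilon$, the number $x(t_*)$ is small, so $(1-x)V$ has positive coefficients in $t$. It lies in $\mathcal S(t)$ by Soittola's theorem.

The series $u_i=(4a-\bar\delta_i)V$ satisfy
$$u_i=a(1-x)V+\sum_\alpha(3a-\bar\psi_{i\alpha})(4a)^{|\alpha|}V+\sum_\alpha\bar\psi_{i\alpha}\big((4a)^{|\alpha|}-\bar\delta^\alpha\big)V.$$
The first two terms lie in $\mathcal S$. By telescoping, the third is a linear combination of the $u_j$ with coefficients in $\mathcal S$ that vanish at $0$. Hence $u_i\in\mathcal S$.

Take $G_1=G-\delta_1-4a$. Then $(G-G_1)V=u_1+2\delta_1^+V\in\mathcal S$. ∎

**Corollary 4.3.** Let $\ell\ge2$ be an integer and $F\in\Bbbk[[z]]$ algebraic. Suppose its only singularity in $|z|\le1/\ell$ is a pole at $1/\ell$, where $F\to+\infty$ from the left. Then $F\in\mathcal M$.

*Proof.* Take $t=z$ and $V=1/(1-\ell z)$. Write $F=GV^m$ with $G(1/\ell)>0$, and let $\Omega$ be a disc of radius $t''>t'>1/\ell$. For $(*)$, let $a$ be the coefficientwise maximum of the absolute values of the given polynomials, and use Cauchy's estimates.

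Thus $F\in G_1V^m+\mathcal S$ with $G_1(1/\ell)>0$. Soittola's theorem finishes the proof. ∎

## 5. A coordinate at the dominant singularity

Fix $f$ satisfying the sufficient conditions in (A) or (B). If $e=1$, replace it by $2$. Thus $e=2^k$ with $k\ge1$.

### Two reductions

*We may take $\rho$ arbitrarily small and, if $\Bbbk=\mathbb Z$, in a fixed number field.* Over $\mathbb R$, rescale $z$. Over $\mathbb Z$, an algebraic series of radius at least $1$ is rational by Fatou's theorem, and Soittola's theorem applies. If $\rho<1$, pass to the sections $g$ given by
$$z^jg(z^d)=\frac1d\sum_{\omega^d=1}\omega^{-j}f(\omega z).$$
The terms with $\omega\ne1$ are holomorphic near $[0,\rho]$. So $g$ has the unique dominant singularity $\rho^d$, of the same type. Its second arc is obtained by continuing the term $\omega=1$ along $\gamma$. This replaces $z$ by $z^d$ and $w-f$ by $(w-f)/(dz^j)$, so all hypotheses persist.

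*In case (B), we may assume $w\to+\infty$ at $P_*$.* If $z(P_*)>0$, this follows from (S). Otherwise replace $f$ by $(f-f_{<n})/z^n$, where $f_{<n}$ is its Taylor truncation. This divides the positive algebraic function $w-f$ by $z^n$, so a large $n$ suffices.

### Models

A **model** consists of a series $t\in\mathcal S\cap(z+z^2\Bbbk[[z]])$, an interval $[b,T]$ with $b>0$, and a continuous map $x\mapsto x^\flat$ from $[b,T]$ to $[0,b]$, such that
$$F\in\Bbbk[t],\quad F[x^\flat,x]>0\text{ on }[b,T]\quad\Longrightarrow\quad F(t)\in\mathcal M.\tag{3}$$

**Lemma 5.1.** Let $t$ be a model and $R=\sum R_jt^j\in\mathcal M(t)$. Suppose $\sum_jR_j\,(t^j)[x^\flat,x]$ is positive or $+\infty$ for every $x\in[b,T]$. Then $R(t)\in\mathcal M$.

*Proof.* The partial sums are continuous in $x$ and eventually nondecreasing in the index. By compactness, every sufficiently long truncation of $R$ satisfies the hypothesis of (3). The remaining tail lies in $\mathcal S(t)$. ∎

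**Lemma 5.2.** For small $\rho$ there are a multiple $M$ of $2^k$, with $M\sim1/(8\rho)$, and a series $h\in\mathcal S\cap(z+z^2\Bbbk[[z]])$ such that:

1. all coefficients of $h$ in positive degree are positive, and $h(\rho)=1/(4M)$;
2. $h$ is holomorphic and injective near $|z|\le\rho$;
3. every polynomial in $h$ over $\Bbbk$ with positive leading coefficient lies in $\mathcal M$.

*Proof.* Choose $\ell=\lfloor1/(2\rho)\rfloor$ and $4M=1/(2\rho)+O(1)$. Then
$$\beta:=\frac1{4M}-\frac{\rho}{1-\ell\rho}=O(\rho^2).$$
We construct an algebraic $\varphi\in z^2\Bbbk[[z]]$ that is holomorphic and $O(\rho^2)$ on $|z|\le5\rho$, with $\varphi(\rho)=\beta$. Over $\mathbb R$, take $\beta z^2/\rho^2$.

Over $\mathbb Z$, the integers of our fixed number field form a lattice under the Minkowski embedding. So there is an algebraic integer $\theta=1/\rho+O(1)$ whose images under all other embeddings are $O(1)$. For small $\rho$ it generates the field. Put $s_0=1/\theta$ and $\Delta(s)=\prod(1-\theta's)$, the product over its conjugates. The only zero of $\Delta$ in $|s|\le10\rho$ is $s_0$.

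For $x\in\{\rho,\rho+\beta\}$, greedy expansion gives
$$x=s_0+\sum_{n\ge2}a_ns_0^n,\qquad a_n\in\mathbb Z,\quad a_2=O(1),\quad 0\le a_n<\theta\ \ (n\ge3).$$
The function $\Phi(s)=s+\sum a_ns^n$ equals $s+O(\rho^2)$ on $|s|\le10\rho$. Apply Lemma 2.2 with $g(s_0)=x$. We obtain rational $p_1,p_2\in s+s^2\mathbb Z[[s]]$, both equal to $s+O(\rho^2)$ on this disc, with $p_1(s_0)=\rho$ and $p_2(s_0)=\rho+\beta$. Take $\varphi=p_2\circ p_1^{-1}-z$.

Now put $h=z/(1-\ell z)+\varphi$. Cauchy's estimates give $|\varphi_n|<\ell^{n-1}$, proving item 1. Item 2 holds because $h(\rho\zeta)/\rho\to\zeta/(1-\zeta/2)$ uniformly on $|\zeta|\le3/2$. Item 3, and with it $h\in\mathcal S$, follows from Corollary 4.3. ∎

Define series in $\mathcal S$ without constant term by
$$C_0=h,\qquad C_j=C_{j-1}+M_jC_j^2,\qquad M_j=M/2^{j-1}\quad(1\le j\le k).$$
Each $M_j$ is even. The values $b_j=C_j(\rho)$ satisfy $b_{j-1}=1/(4M_j)$ and $b_j=1/(2M_j)$.

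**Proposition 5.3.** For $j\ge1$, the series $C_j$ is a model on $[b_j,2b_j]$, with $x^\flat=2b_j-x$.

*Proof.* Write $m=M_j$ and regard $c=C_j$ as a series in $v=c-mc^2$. A polynomial $F\in\Bbbk[c]$ has the form $F_0(v)+F_1(v)c$, with coefficients in $\Bbbk[1/m]$. The hypothesis of (3) says that $F_1>0$ on $[0,1/(4m)]$.

Let $q(v)$ be a long truncation of $c$. Put $U=c-q\in\mathcal S(v)$ and $D=1-2mq$. Then
$$DU=s+mU^2,\qquad s=v+mq^2-q\in\mathbb N[v].$$
The positive zero $r$ of $D$ decreases to $1/(4m)$ as the truncation grows. Choose it so that $F_1>0$ on $[0,r]$.

The additive monoid $\mathcal N=\mathbb R[v]+\Bbbk_+[v,U]$ is stable under multiplication by $v$ and by $D$. It is also stable under multiplication by $1/m$, by induction on $i$ in
$$U^i/m=sU^{i-1}/m+2qU^i+U^{i+1}.$$

Put $x_1=2mv$, $x_2=2m(q-v)$ and $x_3=D$. Their sum is $1$, and $x_2=\phi(x_1)$ for a polynomial $\phi$ over $\mathbb Z[1/m]$. For a large integer $\nu$, the polynomial
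$$F_1(X_1/2m)+\nu\,(X_2-\phi(X_1))^2$$
is positive on the standard simplex in $X_1,X_2,X_3$. Homogenize it and apply Pólya's theorem. This expresses $F_1$ as a polynomial in $x_1,x_2,x_3$ over $\Bbbk_+[1/m]$.

Consequently $R(v):=F(c)=F_0+F_1q+F_1U$ lies in $\mathcal N$. Since its coefficients lie in $\Bbbk$, we have $R\in\mathcal M(v)$. Also $R'(b_{j-1})=+\infty$.

If $j=1$, choose a long truncation of $R$ with positive leading coefficient and use Lemma 5.2(3). If $j>1$, convexity gives
$$(v^i)[2b_{j-1}-x,\,x]\ge i\,b_{j-1}^{i-1}.$$
So the sum in Lemma 5.1 is $+\infty$, and induction on $j$ finishes the proof. ∎

Put $C=C_k$ and $b=b_k$. We may assume $12b<1/2$. The map $C$ is injective on $|z|\le\rho$, and its image $K\subset\{|c|\le b\}$ is admissible.

The inverse function $z=Z(c)$ is holomorphic near $K\cup[0,2b]$ and satisfies $Z(c)=Z(2b-c)$ on the interval. Its only critical point on this set is $b$, where $\rho-Z$ vanishes to order $e$. Therefore $f$, as a function of $c$, is holomorphic near $K$, except for a pole at $b$ in case (A).

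Put $\omega_n=\rho^{-n}(n+1)^{-1-1/e}$. Singularity analysis [6, Theorem VI.3] gives
$$[z^n]C\ge\kappa\,\omega_n\quad(n\ge1),\qquad \big|[z^n]a(C)\big|\le\kappa'\sup|a|\cdot\omega_n .\tag{4}$$
Here $a$ is any bounded holomorphic function on a fixed neighbourhood of $K$. The constant $\kappa'$ is independent of $a$, because $a(C)-a(b)=O(\sup|a|\,|1-z/\rho|^{1/e})$ on a fixed indented disc.

## 6. A coordinate along the second arc

In this section we are in case (B). On $\{O\}\cup\gamma$, define $c\in[b,2b]$ by $Z(c)=z$. It is a local coordinate at $O$. Because $f$ does not graze, **$c>b$ throughout $\gamma$**, and $c$ is locally an invertible holomorphic function of $z$ there.

List the ramification points on $\gamma$, together with its endpoint, in order as $P_1,\dots,P_r=P_*$. Let $c_i=c(P_i)$, and let $e_i$ be the order of $c-c_i$ at $P_i$. Fix $\eta>0$ with $b+4\eta<\min c_i$. Put
$$\mathbb D=\{|c|\le b+\eta/2\},\qquad I=[-8b,12b].$$

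**Lemma 6.1.** There are $p=P/Q\in t+t^2\Bbbk[[t]]$, with $P,Q\in\Bbbk[t]$ and $Q(0)=1$, and numbers $2b<t_*\le T\le4b$, with the following properties.

1. $Q$ has no zero on $I\cup\{|t|\le b+4\eta\}$. The inverse $\sigma$ of $p$ is holomorphic near $\mathbb D\cup[0,b+3\eta]$, and is as close to the identity there as we wish.
2. $I\cap p^{-1}[0,2b]=[0,T]$. For $0\le c\le b+3\eta$, the only solution of $p(x)=c$ in $I$ is $\sigma(c)$.
3. There is a real-analytic parametrization $\iota:[\sigma(b),t_*]\to\{O\}\cup\gamma$ with $c\circ\iota=p$.
4. Some $V\in\Bbbk[[t]]$ is geometric at $t_*$.

*Proof.* Choose $t_1<\dots<t_r=t_*$ in $(2b,3b)$; over $\mathbb Z$ we specify them below. Choose a smooth function $p_0$ on $I$ as follows.

* It equals $t$ for $t\le b+4\eta$.
* It then runs through the values of $c$ along $\gamma$. It equals $c_i\pm(t-t_i)^{e_i}$ near $t_i$, and has no other critical point up to $t_r$.
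* If $c_r=2b$ and $e_r$ is odd, it stays above $2b$ after $t_r$. Otherwise it stays in $(b+4\eta,2b)$ until it crosses $2b$ transversally before $t=4b$, and then stays above $2b$.

Extend $p_0$ by the identity to the disc $|t|\le b+4\eta$. Apply Mergelyan's theorem to a high derivative, integrate, and correct by Hermite interpolation. For any $n$, this gives real polynomials $\Phi\equiv t\pmod{t^n}$ with $\Phi-c_i$ vanishing to order $e_i$ at $t_i$. They approximate $p_0$ uniformly on the disc, and together with any prescribed number of derivatives on $I$.

Every sufficiently close analytic approximation with these vanishing conditions satisfies items 1–3. For item 3, match the monotone pieces and extract $e_i$-th roots at the marked points. Over $\mathbb R$, take $p=\Phi$ and $V=1/(1-t/t_*)$.

Over $\mathbb Z$, the $c_i$ are real algebraic numbers. Let $\beta$ be a Pisot number generating the field $\mathbb Q(c_1,\dots,c_r)$. Its positive powers also generate that field. Choose
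$$t_i=1/(1+\beta^{r_i}),$$
where the $r_i$ are positive rationals with odd denominators. Such points are dense in $(2b,3b)$.

Then $1/t_i$ is an algebraic integer and $c_i\in\mathbb Q(t_i)$. Every other conjugate of $t_i$ has modulus greater than $t_i$, and is either nonreal or of modulus greater than $1/2$. So these conjugates avoid a small admissible neighbourhood $\Omega$ of the union of the disc and $I$.

Let $\mu_i\in\mathbb Z[t]$ be the minimal polynomial of $t_i$, normalized by $\mu_i(0)=1$, and put $\Delta=\prod\mu_i^{e_i}$. The Taylor map
$$\mathbb Q[t]/(\Delta)\longrightarrow\prod_i\mathbb Q(t_i)[x]/(x^{e_i})$$
is injective, hence bijective by dimension. So some $g\in\mathbb Q[t]$ satisfies $g=c_i+O((t-t_i)^{e_i})$ for every $i$. Lemma 2.2, with $n$ large, now produces $p$. Its error bound is independent of $\Phi$, and Cauchy's estimates control derivatives on $I$.

Finally put $\theta=1/t_*$ and $V_0=\sum\lceil\theta^n\rceil t^n$. On $|t|\le t_*$, the series $V_0-1/(1-\theta t)$ has modulus at most $t_*/(1-t_*)<1/2$. So $(1-\theta t)V_0$ has no zero there. By Lemma 2.1, approximate $\mu_rV_0$ closely on $|t|\le1/2$ by $\pi\in\mathbb Z[t]$ with $\pi(0)=1$. Then $V=\pi/\mu_r$ is geometric at $t_*$. ∎

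Set $t=\sigma(C)$. By (4), taking $\sigma$ close enough to the identity ensures
$$[z^n]t\ge\tfrac12\kappa\,\omega_n\qquad(n\ge1).\tag{5}$$

**Proposition 6.2.** The series $t$ is a model on $[\sigma(b),T]$, with $x^\flat=\sigma(2b-p(x))$.

*Proof.* It suffices to prove (3), since the case $F=t$ and (5) then give $t\in\mathcal S$. Fix $F$ satisfying the hypothesis of (3). We first construct a positive system with continuous coefficients, and then make its coefficients polynomial.

**Step 1: two open sets.** Let $\mathcal A=\mathcal A(\mathbb D\cup[0,2b])$, with variable $c$. Let $\mathcal A^+$ consist of those $a$ with $a[2b-c,c]>0$ on $[b,2b]$. Let $\mathcal A^{++}$ consist of those $a\in\mathcal A^+$ for which there are $n_0\ge1$ and $\epsilon>0$ with
$$[z^n]a(C)=0\quad(n<n_0),\qquad [z^n]a(C)\ge\epsilon\,\omega_n\quad(n\ge n_0).$$

By (4), both sets are open, and $\mathcal A^{++}$ contains $c^n$ for every $n\ge1$. Both are closed under addition, and under adding a nonnegative function that vanishes on $\mathbb D$. By Proposition 5.3, substituting $C$ sends polynomials in $\mathcal A^+$ into $\mathcal M$, and polynomials in $\mathcal A^{++}$ into $\mathcal S$.

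**Step 2: auxiliary variables.** Choose $\chi,S,q\in\mathcal A$ such that:

* $0\le\chi\le1$, with $\chi=0$ on $\mathbb D\cup[0,b+\eta]$ and $\chi=1$ on $[b+2\eta,2b]$;
* $S=c$ on $\mathbb D$, $S\ge c$ on $[b,2b]$, and $S\ge3c$ on $[b+\eta,2b]$;
* $q=\sigma$ on $\mathbb D\cup[0,b+3\eta]$, and $q$ is constant afterwards.

For a large $N$, choose $\lambda\in\mathcal A$ equal to $c^N$ on $\mathbb D\cup[0,b+2\eta]$. Require also $0<\lambda\le2T/S$ on $[b+\eta,2b]$, with equality on $[b+3\eta,2b]$.

In $\mathcal A[Y_1,Y_2]$ put
$$W=Y_1-S,\qquad \Sigma=Y_1+Y_2,\qquad E=c^{-N}\big(P(q+\lambda W)-cQ(q+\lambda W)\big).$$
The division by $c^N$ is legitimate because $p(q)=c$ on $\mathbb D$. Congruences below are modulo the ideal $(E,\Sigma-2S)$. We seek positive representatives of
$$G_0=F(q+\lambda W),\qquad G_1=Y_1= S+W,\qquad G_2=Y_2\equiv S-W.$$
Put $g_0=F(q)$ and $g_1=g_2=S$.

**Step 3: representatives near the principal sheet.** On $\mathbb D\cup[0,b+2\eta]$ we have
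$$E=Q(\sigma)p'(\sigma)\,W+c^NW^2(\cdots).$$
The coefficient of $W$ has no zero, and its value at $0$ is $1$. Hence on this set
$$G_i\equiv g_i+c^NR_i.$$
The degrees of the $R_i$ are bounded by some $d$, and their coefficients are bounded in norm, independently of $N$. All coefficients, including those of the multipliers in the congruence, have Taylor series over $\Bbbk$.

**Step 4: representatives along the rest of the arc.** On $[b+\eta,2b]$ put
$$a_1=a_2=c,\qquad a_0=F(\sigma(2b-c))+\epsilon_0.$$
Here $\epsilon_0>0$ is smaller than the minimum of $F(x)-F(x^\flat)$ over those $x\in[\sigma(b),T]$ with $p(x)\ge b+\eta$.

Let $W\in[-S,S]$ be a zero of $E$. Then $x=q+\lambda W$ lies in $I$ and $p(x)=c$, so $x\in[0,T]$. If $c\le b+3\eta$, then $W=0$. Otherwise $|W|\le T/\lambda=S/2$. In either case $G_i-a_i>0$, where $G_i$ is regarded as a polynomial in $W$.

By compactness, for large $\nu$ the polynomial $G_i-a_i+\nu E^2$ is positive for all real $|W|\le S$ and all $c\in[b+\eta,2b]$. Replace $W$ by $(Y_1-Y_2)/2$ and homogenize using $\Sigma/(2S)\equiv1$. Pólya's theorem gives
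$$G_i\equiv a_i+H_i,$$
where $H_i$ is a form in $Y_1,Y_2$ whose coefficients are positive continuous functions of $c$.

**Step 5: gluing.** Put $u_i=(1-\chi)g_i+\chi a_i$. These functions do not depend on $N$. We have $u_0\in\mathcal A^+$ and $u_1,u_2\in\mathcal A^{++}$. Define
$$\Psi_i=u_i+(1-\chi)c^NR_i+\chi H_i+c^n\sum_{j=1}^{d}\big(\Sigma^j-(2S)^j\big)+c^{n'}\sum_{j=1}^{d'}\big(\Sigma^j-(2S)^j\big).$$
Multiply the congruences of Steps 3 and 4 by $1-\chi$ and $\chi$ respectively, and add them. This gives an identity in $\mathcal A[Y_1,Y_2]$:
$$\Psi_i=G_i-A_iE-B_i(\Sigma-2S).\tag{6}$$

Choose the parameters in the following order.

1. Take $n$ so large that the constant term of the first sum does not move $u_i$ out of its open set.
2. Take $N$ so large that adding $(1-\chi)c^NR_i$ preserves this, and leaves the nonconstant coefficients of the first sum in $\mathcal A^{++}$.
3. Take $d'$ at least as large as the formal degree of every term obtained so far, including the products in (6).
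4. Take $n'$ so large that the constant coefficients still lie in their open sets.

Now every monomial of degree at most $d'$ has its coefficient in $\Psi_i$ in $\mathcal A^{++}$. The one exception is the constant coefficient of $\Psi_0$, which lies in $\mathcal A^+$.

**Step 6: polynomial coefficients.** By Lemma 2.1, replace $S,q,\lambda$ and the coefficients of $A_i,B_i$ by nearby elements of $\Bbbk[c]$. Recompute $W,E,G_i$, and *define* $\Psi_i$ by (6).

The new $E$ is a polynomial close to the old one, because the approximations agree to high order at $0$ and division by $c^N$ is continuous on $c^N\mathcal A$. No monomial of degree above $d'$ appears. By openness, the coefficient conditions of Step 5 persist.

Substitute $c=C(z)$ and put
$$v=(t-q)/\lambda\in\Bbbk[[z]],\qquad y_1=S+v,\qquad y_2=S-v.$$
Both $E$ and $\Sigma-2S$ vanish at $y$. Thus $y_i=\Psi_i(y)$ for $i=1,2$. The coefficients of this system lie in $\mathcal S$ and vanish at $z=0$, so $y_1,y_2\in\mathcal S$. Finally, $F(t)=\Psi_0(y)\in\mathcal M$. ∎

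## 7. Proof of sufficiency

In case (A), use the model $t=C$, with $\sigma$ the identity, $t_*=b$, and $V=1/(1-2M_kt)$. In case (B), use Proposition 6.2 and Lemma 6.1. In both cases (5) holds.

Write $f=F(t)$. The series $F\in\Bbbk[[t]]$ is algebraic. It is meromorphic near the admissible set
$$\Omega_0=\sigma(K)\cup[0,t_*]\subset\{|t|\le t_*\},$$
and its only pole there is $t_*$, where $F\to+\infty$ from the left. In case (B), its continuation along the interval is $w\circ\iota$. Moreover,
$$F[x^\flat,x]>0\qquad(\sigma(b)\le x<t_*).\tag{7}$$
In case (A) this is vacuous. In case (B) it is condition (S) for $x>\sigma(b)$. At $x=\sigma(b)$ it follows from the nonzero first Puiseux coefficient and the monotonicity of $f$.

Write $F=GV^m$, where $G$ is holomorphic near an admissible neighbourhood $\Omega$ of $\Omega_0$ and $G(t_*)>0$. Choose $t_*<t'<s<t''$ with $[0,t'']$ in the interior of $\Omega$.

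We verify $(*)$. Given $\epsilon$, choose $n$ with $(t')^n<\epsilon/2$. Suppose $\psi\in t^n\Bbbk[t]$ is sufficiently small on $\Omega$. By (4) and (5), the series $t^n\pm\psi$ has nonnegative coefficients in $z$. By Cauchy's estimate,
$$(t^n\pm\psi)[x^\flat,x]>0\qquad\text{for }\sigma(b)\le x\le\min(t'',T).$$
Given finitely many such $\psi$, put
$$a=t^n+\lceil s^{-j}\rceil t^j.$$
As $j\to\infty$, the second term tends to $0$ at $t'$, while its divided differences tend to $+\infty$ uniformly for $x\ge t''$. So for large $j$ we have $a(t')<\epsilon$, and (3) gives $a\pm\psi\in\mathcal S$.

Lemma 4.2 now yields
$$f\in R(t)+\mathcal S,\qquad R=G_1V^m,$$
where $G_1\in\Bbbk[t]$ is as close to $G$ near $[0,t_*]$ as we wish. Since $G_1(t_*)>0$, Soittola's theorem gives $R\in\mathcal M(t)$.

For a close enough approximation, $R$ also satisfies (7). Near $t_*$ this is because $R(x)$ is uniformly large while $R(x^\flat)$ is bounded. Elsewhere it follows by compactness. For $x\ge t_*$, the sum in Lemma 5.1 is $+\infty$.

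Thus $R(t)\in\mathcal M$, and so $f\in\mathcal M$. Its coefficients are nonnegative, so $f\in\mathcal S$. This completes the proof of Theorem 1. ∎

## 8. Proofs of the corollaries

**Corollary 2.** Introduce an unknown for each program point, current valuation, and valuation on return from the current procedure. It records the generating function of the counter increments made until that return. Conditioning on the first step gives a polynomial system over $\mathbb R_+$. Sums over finite runs form its least solution.

Conversely, let $f=f(0)+y_1$ be in normal form, with $f(1)=1$ and useless variables removed. Then $0<y_i(1)<\infty$ for all $i$. Define procedure $i$ to select a monomial $a z^jy^\alpha$ of $zH_i$ with probability $a\,y(1)^\alpha/y_i(1)$. It then adds $j$ to the counter and makes the calls listed by $\alpha$.

By uniqueness of the solution, procedure $i$ has PGF $y_i(z)/y_i(1)$, so it terminates almost surely. The main program stops with probability $f(0)$ and otherwise calls procedure $1$. ∎

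**Corollary 3.**

1. The series is $f=1+(5z-1)(1-\sqrt{1-4z})/(2z)$. Its coefficients are positive because $\mathrm{Cat}_n<4\,\mathrm{Cat}_{n-1}$. On the second arc,
$$w-f(z)=(5z-1)\sqrt{1-4z}\,/z,$$
which is negative for $0<z<1/5$. So (S) fails.

2. Such growth rates are algebraic and at least $1$, and the rate $1$ occurs. For an algebraic $\rho\in(0,1)$, apply Lemma 5.2 to $\rho^d$ with $d$ large and $k=1$. Then $C_1(z^d)$ is $\mathbb N$-algebraic with radius $\rho$.

3. These are Chebyshev's integers. Their generating function is hypergeometric and algebraic [13]. Its differential equation has just one finite nonzero singular point $\rho$, where the exponents are integers and $-1/2$. By Stirling's formula, the coefficients are asymptotic to a positive multiple of $\rho^{-n}n^{-1/2}$. So $f(\rho)=\infty$ and $e=2$, and Theorem 1(A) applies. ∎
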